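# From the REM to branching random walks: a Poisson criterion, all limit processes, and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian generalized random energy model with any number of levels and arbitrary degrees and variances, in the critical and weakly correlated regimes. We give a centering that makes the maximum tight for all these models, and we determine every limit of the extremal process. The limit is Poisson if and only if typical leaves become uncorrelated and the variance of the last level diverges. We also prove a total variation bound that is uniform in the number of levels. For the model of Kistler and Schmidt we compute the first correction to the Poisson limit, which shows that this bound is sharp.

## 1. Introduction

### The models

Take a rooted tree with $k\ge1$ levels in which each vertex of level $j-1$ has $d_j\ge2$ children. The edges carry independent centered Gaussian variables, of variance $\sigma_j^2>0$ at level $j$. Let $X_u$ be their sum along the path from the root to $u$. Put
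$$t_j=\sigma_1^2+\dots+\sigma_j^2,\qquad h_j=2\log(d_1\cdots d_j),\qquad g_j=\tfrac12(h_j-t_j).$$
Rescale the field so that $t_k=h_k=:T$. We call it a *model* if
$$t_j\le h_j\quad\text{for all }j. \tag{1.1}$$
We make no other assumption.

Let $\beta$ be a Brownian bridge from $0$ to $0$ on $[0,T]$, and set
$$Y_j=\beta_{t_j}+g_j,\qquad p=\mathbb P(Y_j\ge0\text{ for }0<j<k),\qquad m=\log\frac{\sqrt{2\pi T}}{p}.$$
The extremal process and the centered maximum are
$$\mathcal E=\sum_{|u|=k}\delta_{X_u-(T-m)},\qquad M=\max_{|u|=k}X_u-(T-m).$$

A model has *equal blocks* if $d_j=d$ and $\sigma_j^2=s:=2\log d$ for all $j$. In that case $p=1/k$, by cyclic exchangeability (see the appendix of [9]).

### Previous results

- Bovier and Kurkova [6] proved Poisson convergence under (1.1) for a fixed number of levels whose sizes are proportional to $T$.
- Kistler and Schmidt [9] proved it for equal blocks with $2^N$ leaves and $k=N^\alpha$, $\alpha<1$. Their field is ours divided by $\sqrt{2\log2}$.
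- Belloum [4] extended this to equal blocks with $s\to\infty$ arbitrarily slowly. He also treated random trees and, under a growth condition, non-Gaussian steps. This is the strongest extension of [9] that I know.
- For fixed $s$ the model is a branching random walk. The limit is then a randomly shifted decorated Poisson process, by Aïdékon [1] and Madaule [11].
- For variable-speed branching Brownian motion, Bovier and Hartung [5] and Alban, Bovier, Gros and Hartung [3] found limits that depend only on the two ends of the speed function. In the regime corresponding to (1.1), they assume regularity at the ends and separation from the diagonal in between.
- Centering by a barrier probability appears in Mallein–Miłoś [13] and Kriechbaum [10], for branching random walks in a random environment.

### New results

In Theorems A and B we consider any sequence of models with $T\to\infty$, and usually suppress its index $n$. Point processes converge in law for the vague topology.

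**Theorem A (Poisson criterion).** *The sequence $M_n$ is tight. The processes $\mathcal E_n$ converge to a Poisson process if and only if both of the following hold:*

1. *$\operatorname{Cov}(X_u,X_{u'})\to0$ in probability, for independent uniformly chosen leaves $u,u'$;*
2. *$\sigma_k^2\to\infty$.*

*The limiting intensity is then $e^{-x}dx$. In the critical case $t_j\equiv h_j$, the criterion is simply $d_1\to\infty$ and $d_k\to\infty$.*

So the number of levels does not decide whether the limit is Poisson. For example, take the binary branching random walk with $N$ generations. Merge its first $r$ generations into one level, and do the same with its last $r$. If $r\to\infty$, however slowly, the limit is Poisson, although $N-2r+2$ levels remain. Conversely, the critical three-level model with $d_1=d_3=2$ has a non-Poisson limit.

To describe all limits, define a *root profile* $\mathcal R$ to be an empty, finite or infinite list of pairs $(d_j,\sigma_j^2)$, with $d_j\ge2$, $\sigma_j^2\ge0$ and partial sums $t_j\le h_j$. A *leaf profile* $\hat{\mathcal R}$ is such a list, read upwards from the leaves, with partial sums $\hat t_j\ge\hat h_j$. A sequence of models *has profiles* $(\mathcal R,\hat{\mathcal R})$ if:

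- $(d_j,\sigma_j^2)$ converges to the $j$-th entry of $\mathcal R$ for each entry, and $d_{r+1}\to\infty$ if $\mathcal R$ has finite length $r$;
- $(d_{k+1-j},\sigma^2_{k+1-j})$ converges to the $j$-th entry of $\hat{\mathcal R}$ for each entry, and $\sigma^2_{k-r}\to\infty$ if $\hat{\mathcal R}$ has finite length $r$.

By (1.1) and a diagonal argument, every sequence has a subsequence with profiles.

Let $B$ be a standard Brownian motion. On the tree built from $\mathcal R$, define
$$Z_r=\frac{\sum_{|u|=r}e^{X_u-(t_r+h_r)/2}}{\mathbb P\big(B_{t_j}+\frac12(h_j-t_j)\ge0,\ j\le r\big)}.$$
Let $\hat X$ be the field on the $r$-level tree built from entries $r,r-1,\dots,1$ of $\hat{\mathcal R}$. For $f\in C_c^+(\mathbb R)$, define
$$\Psi_r(f)=\frac{\int e^{-x}\,\mathbb E\Big[1-\exp\Big(-\sum_{|v|=r}f\big(x+\hat X_v-\frac12(\hat t_r+\hat h_r)\big)\Big)\Big]dx}{\mathbb P\big(B_{\hat t_j}+\frac12(\hat t_j-\hat h_j)\ge0,\ j\le r\big)}.$$
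If $r$ exceeds the length of the profile, replace $r$ by that length. In particular $Z_0=1$ and $\Psi_0(f)=\int(1-e^{-f})e^{-x}dx$.

**Theorem B (all limits).** *For every root profile, $Z_r$ converges in law to some $Z\in(0,\infty)$. For every leaf profile and every $f\neq0$, $\Psi_r(f)$ converges to some $\Psi(f)\in(0,\infty)$. If a sequence of models has these profiles, then $\mathcal E_n$ converges to a point process $\mathcal E_\infty$, and*
$$\mathbb E e^{-\mathcal E_\infty(f)}=\mathbb E e^{-Z\Psi(f)},\qquad \mathbb P(M_n\le x)\to\mathbb E\exp(-C_*Ze^{-x}).$$
*The constant $C_*\in(0,\infty)$ depends only on the leaf profile. The process $\mathcal E_\infty$ is a decorated Poisson process of intensity $e^{-x}dx$, shifted by an independent copy of $\log Z$. Every pair of profiles occurs.*

Thus the root determines the shift and the leaves determine the decoration. The rest of the tree, however irregular, enters only through the number $p$.

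Let $d_K$ denote the total variation distance between the laws of two point processes restricted to $[-K,\infty)$.

**Theorem C (sharp rate).** *Fix $K\ge0$.*

*(a) For every model, with $L=\min(2\log d_1,\sigma_k^2)$,*
$$d_K\big(\mathcal E,\mathrm{PPP}(e^{-x}dx)\big)\le C_K\frac{\log L}{\sqrt L}.$$

*(b) For equal blocks, uniformly in $k\ge2$,*
$$d_K\Big(\mathcal E,\ \mathrm{PPP}\Big(\Big(1+\gamma_k\frac{\log s}{\sqrt s}\Big)e^{-x}dx\Big)\Big)\le\frac{C_K}{\sqrt s},\qquad \gamma_k=\frac1{2\sqrt{2\pi}}\sum_{i=1}^{k-1}\frac{i^{-3/2}}{\sqrt{1-i/k}}.$$

The constants $\gamma_k$ are positive and tend to $\zeta(3/2)/(2\sqrt{2\pi})$. Hence the rate in (a) is attained for every $k\ge2$. In the theorem of Kistler and Schmidt with $0<\alpha<1$, the error is of exact order $N^{-(1-\alpha)/2}\log N$.

Our results concern Gaussian fields on deterministic trees. They do not contain the non-Gaussian or random-tree results cited above.

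### Methods and notation

Barriers, first-crossing bounds and entropic repulsion go back to Bramson [7]; see also [1, 4, 9]. Moving a boundary by a change of measure is a classical device of Novikov. The normalization of $Z_r$ is modeled on the Seneta–Heyde theorem of Aïdékon and Shi [2].

For irregular trees there is no usable asymptotic formula for $p$. We therefore estimate only *ratios* of barrier probabilities, uniformly over all sets of times.

Constants $C$ never depend on the model. We write $\varepsilon_L=\log L/\sqrt L$, and $\varphi_t$ for the $N(0,t)$ density.

## 2. Bridge estimates

A *barrier* $c$ assigns values in $[-\infty,\infty)$ to finitely many times in $(0,T)$. Let $Q(x,y)$ be the probability that a Brownian bridge from $x$ to $y$ on $[0,T]$ lies above $c$. We use repeatedly that, for $x,y>0$, this bridge is positive on all of $[0,T]$ with probability $1-e^{-2xy/T}$.

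**Lemma 1.** *(a) The bridge conditioned to lie above $c$ is stochastically increasing in $x$, $y$ and $c$. In particular, barrier events are positively correlated.*

*Suppose now that $c\le0$. Then:*

*(b) $\mathbb E[\beta_t\mid\beta\ge c]\le\sqrt{3\min(t,T-t)}$.*

*(c) $Q(x,y)\le(1\vee x)(1\vee y)\,Q(1,1)$.*

*(d) For $L>0$, $\lambda\ge0$ and $\chi_L(t)=\log\big(1+\min(t,T-t)/L\big)$,*
$$\mathbb P(\beta\ge c+\lambda\chi_L)\ge\mathbb P(\beta\ge c)\exp\big(-8\lambda/\sqrt L-\lambda^2/L\big).$$

*Proof.* (a) We use the Holley–Preston criterion (see [8]): if two probability densities on $\mathbb R^n$ satisfy $f(z)f'(z')\le f(z\wedge z')f'(z\vee z')$, then $f'$ stochastically dominates $f$. Apply it on any finite set of times containing those of the barriers. The inequality holds for each Gaussian transition factor and for each barrier indicator.

(b) Raise both endpoints to $\eta>0$, and raise the barrier to $0$ on finer and finer grids. Then let $\eta\downarrow0$. By (a), the conditioned bridge is dominated by the three-dimensional Bessel bridge, whose second moment at time $t$ is $3t(T-t)/T$.

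(c) By monotonicity we may assume $x,y\ge1$. Given that the bridge lies above $c$, it is positive everywhere with probability $(1-e^{-2xy/T})/Q(x,y)$. By (a), this increases in $x$ and $y$. Hence
$$\frac{Q(x,y)}{Q(1,1)}\le\frac{1-e^{-2xy/T}}{1-e^{-2/T}}\le xy.$$

(d) The Cameron–Martin formula and an integration by parts give
$$\frac{\mathbb P(\beta\ge c+\lambda\chi_L)}{\mathbb P(\beta\ge c)}=\mathbb E\Big[\exp\Big(-\lambda\int\beta_t\,(-\chi_L'')(dt)-\frac{\lambda^2}2\int(\chi_L')^2\Big)\,\Big|\,\beta\ge c\Big].$$
We have $\int(\chi_L')^2\le2/L$. The positive measure $-\chi_L''$ has density $(L+\min(t,T-t))^{-2}$ and an atom of mass $2/(L+T/2)$ at $T/2$. The integral of $\sqrt{3\min(t,T-t)}$ against it is at most $\sqrt3(\pi+1)/\sqrt L\le8/\sqrt L$. Now apply Jensen's inequality and (b). ∎

For $0<j<k$ put
$$\rho_j=\min(h_j,\,T-t_j).$$
The next lemma does not involve the tree. It holds for any times $0<t_1<\dots<t_{k-1}<T$ and any $g_j\ge0$, with $h_j:=t_j+2g_j$.

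**Lemma 2.** *Let $\kappa\ge1$ and $L\ge L_0(\kappa)$. Partition $\{1,\dots,k-1\}$ into $I$ and $O$, where $\rho_j\ge L$ on $I$. Let $H_\pm=\{Y_j\ge\pm\kappa\log\rho_j\text{ for }j\in I\}$.*

*(a) For every barrier event $G$, $\ \mathbb P(H_+\mid H_-\cap G)\ge1-C_\kappa\varepsilon_L$.*

*(b) If $|c_j|\le\kappa\log\rho_j$ on $I$ and $|c_j|\le\kappa\log L$ on $O$, then*
$$\mathbb P(Y\ge c\text{ on }I\mid Y\ge c\text{ on }O)=(1+O_\kappa(\varepsilon_L))\,\mathbb P(Y\ge0\text{ on }I\mid Y\ge0\text{ on }O).$$

*Proof.* (a) By Lemma 1(a) we may omit $G$. Let $I'=\{j\in I:t_j\ge\rho_j/2\}$.

For $j\in I'$ we have $\chi_L(t_j)\ge\log(1+\rho_j/(2L))$. Hence $2\kappa\log\rho_j\le\lambda\chi_L(t_j)$ with $\lambda=C\kappa\log L$. Apply Lemma 1(d) to the barrier $-g_j-\kappa\log\rho_j$, $j\in I$. It shows that, given $H_-$, the constraints of $H_+$ on $I'$ hold with probability at least $1-C_\kappa\varepsilon_L$.

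For $j\in I\setminus I'$ we have $g_j\ge h_j/4$, so
$$g_j-\kappa\log\rho_j\ge h_j/8\ge(L+t_j)/16.$$
The constraints on $I\setminus I'$ therefore hold if $\beta_t\ge-(L+t)/16$ for all $t$. This event has probability at least $1-e^{-L/128}$, and conditioning on $H_-$ only increases it.

(b) Let $c,c'$ both satisfy the hypothesis, and put $A=2\kappa\log L$. By Lemma 1(a), $Y$ conditioned on $\{Y\ge c\text{ on }O\}$ is dominated by $Y+A$ conditioned on $\{Y\ge c'\text{ on }O\}$. Thus
$$\begin{aligned}\mathbb P(Y\ge c\text{ on }I\mid Y\ge c\text{ on }O)&\le\mathbb P(Y\ge c-A\text{ on }I\mid Y\ge c'\text{ on }O)\\&\le(1+C_\kappa\varepsilon_L)\,\mathbb P(Y\ge c'\text{ on }I\mid Y\ge c'\text{ on }O).\end{aligned}$$
The second step is (a) with $3\kappa$ in place of $\kappa$. Use this for the pairs $(c,0)$ and $(0,c)$. ∎

We now return to models. Set
$$\rho_0=\rho_k=1,\qquad w_j=4\log\rho_j,\qquad I_L=\{0<j<k:\rho_j\ge L\}.$$
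Since $2\log2>1$ and $T-t_j\ge T-h_j$, we have $\rho_j\ge\min(j,k-j)$. So at most $2L$ interior levels lie outside $I_L$, and
$$\sum_j\rho_j^{-2}\le C,\qquad\sum_{j\in I_L}\rho_j^{-2}\le C/L.\tag{2.1}$$

Let $\mathbb P^{i,x}_{j,z}$ be the law under which $(Y_l-g_l)_{i\le l\le j}$ is a Brownian bridge sampled at the times $t_l$, with $Y_i=x$ and $Y_j=z$. Put
$$Q_{ij}(x,z)=\mathbb P^{i,x}_{j,z}(Y_l\ge-w_l\text{ for }i<l<j).$$

**Lemma 3.** *We have $p\ge1/(CT)$, and for $0\le i<j\le k$,*
$$Q_{ij}(x,z)\le Cp\,(1+x^+)(1+z^+)(1+t_i)(1+T-t_j).$$

*Proof.* Let $D=\{Y\ge-2-w\}$. Apply Lemma 2(a) with $\kappa=5$, $I=I_L$ and $L$ a large absolute constant. It gives $\mathbb P(D)\le\mathbb P(H_-)\le2\mathbb P(H_+)$. Positive correlation gives $p\ge2^{-2L}\mathbb P(H_+)$. Hence
$$1-e^{-8/T}\le\mathbb P(D)\le Cp,$$
which proves the first claim.

Let $\bar Q$ be the probability that a bridge from $(t_i,1)$ to $(t_j,1)$ lies above $-g_l-w_l$ at the times $t_l$, $i<l<j$. By Lemma 1(c), $Q_{ij}(x,z)\le(1\vee x)(1\vee z)\bar Q$. By the Markov property,
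$$\mathbb P(D)\ge\bar Q\;\mathbb P\big(\beta\ge-1\text{ on }[0,t_i]\cup[t_j,T]\big).$$
Conditioning on $\beta_t\ge0$ shows that $\mathbb P(\beta\ge-1\text{ on }[0,t])\ge\frac12(1-e^{-2/t})\ge C^{-1}/(1+t)$. Time reversal and positive correlation finish the proof. ∎

## 3. Estimates on the tree

Let $\mu=m/T$. For $|u|=j$ define
$$V(u)=g_j+(1-\mu)t_j-X_u.$$
The atoms of $\mathcal E$ are the values of $-V$ at the leaves.

Suppose $|u|=i$ and $V(u)=x$, and put $\Delta=t_j-t_i$. The vertex $u$ has $e^{(h_j-h_i)/2}$ descendants at level $j$. Multiplying this number by the Gaussian density shows that their $V$-values have intensity
$$n_{ij}(x,z)=e^{z-x+\mu\Delta}\,\varphi_\Delta(z-x-g_j+g_i+\mu\Delta).\tag{3.1}$$
Given its endpoint $z$, the path to such a descendant has law $\mathbb P^{i,x}_{j,z}$. In particular,
$$n_{0k}(0,z)=p^{-1}e^{z}e^{-(z+m)^2/(2T)}.\tag{3.2}$$
Lemma 3 gives $0<m\le\frac32\log(1+T)+C$. By concavity of the logarithm,
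$$e^{\mu\Delta}\le C(1+\Delta)^{3/2}\qquad(0\le\Delta\le T).\tag{3.3}$$

**Lemma 4.** *Let $|u|=i<k$ and $y\ge0$. The probability that some descendant $v$ of $u$ satisfies $V(v)-V(u)<-y-w_{|v|}$ is at most $C\rho_i^{3/2}(1+y)e^{-y}$.*

*Proof.* Start $u$ at $y$. The expected number of level-$j$ descendants whose path first goes below $-w$ at level $j$ is
$$\int_{-\infty}^{-w_j}n_{ij}(y,z)\,Q_{ij}(y,z)\,dz.$$

Suppose $t_i\le T/4$ and $t_j\ge T/2$. Then $e^{\mu\Delta}\varphi_\Delta\le2/p$, $t_i\le\rho_i$ and $T-t_j\le\rho_j$. By Lemma 3 the integral is at most $C(1+y)e^{-y}\rho_i\rho_j^{-3}$.

Otherwise, either $t_i>T/4$, so that $\Delta\le3\rho_i$, or $t_j<T/2$, so that $\Delta\le\rho_j$. Using $Q_{ij}\le1$ and (3.3), the integral is at most $Ce^{-y}\rho_i^{3/2}\rho_j^{-5/2}$.

Sum over $j$ using (2.1). ∎

We record three consequences. First, for $A\ge0$,
$$\mathbb P(M>A)\le\mathbb P\big(\exists v:V(v)<-A-w_{|v|}\big)\le C(1+A)e^{-A}.\tag{3.4}$$

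Second, by (3.2) and Lemma 3, the expected number of leaves with $V\le K$ whose path stays above $-A-w$ is at most $C_{A,K}$. Together with (3.4), this shows that
$$\mathcal E([-K,\infty))\text{ is tight over all models.}\tag{3.5}$$

Third, if $|u|=i<k$ and $x\ge w_i$, then
$$\mathbb P\big(\text{some leaf below }u\text{ has }V\le K\mid V(u)=x\big)\le C_K\rho_i^{-2}.\tag{3.6}$$
For this, take $y=w_i-K-1$ in Lemma 4. If that number is negative, the bound is trivial.

Now fix $K\ge0$ and $L\ge L_0(K)$. Write $v_j$ for the ancestor of $v$ at level $j$. Call $v$ *good* if $V(v_j)\ge w_j$ for all $j\in I_L$ with $j\le|v|$.

**Lemma 5.** *The probability that some leaf with $V\le K$ is not good is at most $C_K\varepsilon_L\log^2L$. If $I_L=\{1,\dots,k-1\}$, it is at most $C_K\varepsilon_L$.*

*Proof.* Put $A=\log L\ge K$. By (3.4), at a cost $C\varepsilon_L$ we may restrict to leaves whose path stays above $-A-w$. Such a leaf with $V\le K$ ends at some $z\in[-A,K]$. Given $z$, its path is distributed as $(Y_j+zt_j/T)_j$.

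Take $\kappa=6$ and $I=I_L$ in Lemma 2, and let $D=\{Y\ge-2A-w\}\subset H_-$. If the path stays above $-A-w$ and is not good, then $D\setminus H_+$ occurs. By (3.2) and Lemma 2(a), the expected number of these leaves is at most
$$e^Kp^{-1}\mathbb P(D\setminus H_+)\le C_K\varepsilon_L\,\mathbb P(D)/p.$$
In general $\mathbb P(D)=Q_{0k}(2A,2A)\le CA^2p$. If $I_L$ contains all interior levels, then $\mathbb P(D)\le2\mathbb P(H_+)\le2p$. ∎

Assume that either $T\ge3L$ or $L=\min(h_1,\sigma_k^2)$. Define
$$a=\max\{j:h_j<L\},\qquad b=\min\{j:T-t_j<L\}.$$
Then $a<b$ and $I_L=\{j:a<j<b\}$. In the second case $a=0$ and $b=k$.

Suppose that each level-$b$ vertex $v$ is *marked* or not, by a common rule that uses the $V$-values in its subtree and independent extra randomness. Assume that a marked vertex always has a leaf with $V\le K$ in its subtree. Let $N$ be the number of good marked vertices. For $|u|=a+1$, let $N_u$ be the number of those in the subtree of $u$. Let $\mathcal F_a$ be generated by the first $a$ levels, and put $\Lambda=\mathbb E[N\mid\mathcal F_a]$.

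**Lemma 6.** *With $\delta=C_K/L\le1/2$,*
$$\mathbb E[N_u\mathbf 1_{\{N_u\ge2\}}\mid\mathcal F_a]\le\delta\,\mathbb E[N_u\mid\mathcal F_a],\tag{3.7}$$
$$\mathbb P(N=0\mid\mathcal F_a)\le e^{-\Lambda/2},\qquad\big|\mathbb P(N=0\mid\mathcal F_a)-e^{-\Lambda}\big|\le C\delta.\tag{3.8}$$

*Proof.* Fix a level-$b$ vertex $v$ in the subtree of $u$. Condition on $\mathcal F_a$, on the path to $v$ and on the mark of $v$, and suppose $v$ is good and marked. Any other marked vertex below $u$ branches off this path at a level $i\in I_L$, where $V(v_i)\ge w_i$. The increments in the side branches are independent of the conditioning. By (3.6) and (2.1), such a vertex exists with probability at most $\delta$. Summing over $v$ gives (3.7).

Let $\theta_u=\mathbb P(N_u\ge1\mid\mathcal F_a)$. By (3.7),
$$(1-\delta)\Lambda\le\sum_u\theta_u\le\Lambda.$$
If $a+1<b$, then $\theta_u\le\delta$ by (3.6). If $a+1=b$, then $2\log d_b\ge L$, so $\theta_u\le\Lambda/d_b\le\delta\Lambda$.

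Given $\mathcal F_a$, the $N_u$ are independent, so $\mathbb P(N=0\mid\mathcal F_a)=\prod_u(1-\theta_u)$. Since $(1-\theta)e^\theta\ge1-\theta^2$,
$$0\le e^{-\sum\theta_u}-\prod_u(1-\theta_u)\le e^{-\sum\theta_u}\sum_u\theta_u^2\le e^{-\Lambda/2}\delta\Lambda(1+\Lambda).$$
Also $0\le e^{-\sum\theta_u}-e^{-\Lambda}\le\delta\Lambda e^{-\Lambda/2}$. This proves (3.8). ∎

## 4. Proofs of Theorems A and B

### Step 1. Removing the middle of the tree from a ratio

Fix a large $L$, and put
$$q(x,z)=\mathbb P^{a,x}_{b,z}(Y_j\ge w_j\text{ for }a<j<b).$$
For $L'>L$, define $q'$ and $p'$ like $q$ and $p$, but omit the constraints at the levels in $I_{L'}$.

**Lemma 7.** *If $L'\ge L_0'(L)$, $T\ge3L'$ and $|x|,|z|\le\log L'$, then*
$$\frac{q(x,z)}p=\Big(1+O_L\Big(\frac1{\log L'}\Big)\Big)\frac{q'(x,z)}{p'}.$$

*Proof.* The numbers $t_a$, $T-t_b$, $g_a$ and $g_b$ are all below $L$. Under $\mathbb P^{a,x}_{b,z}$, the variable $Y_j$ is therefore the sum of $g_j$, a centered bridge on $[t_a,t_b]$, and an affine function of $t_j$ bounded by $2\log L'$.

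Apply Lemma 2(b) on this time interval, with $I=I_{L'}$. The quantity that plays the role of $\rho_j$ is $\min(h_j-t_a,t_b-t_j)$, which is at least $\rho_j/2$ on $I$. So the lemma applies with $\kappa=12$ and with $L'/2$ in place of $L$. It gives a number $\theta>0$, independent of $x$ and $z$, such that
$$q(x,z)=(1+O(\varepsilon_{L'}))\,\theta\,q'(x,z).$$
The same relation holds, with the same $\theta$, when the barrier $w$ is replaced by $0$.

Let $G=\{|Y_a|,|Y_b|\le\log L'\}$. By the Markov property at $t_a$ and $t_b$,
$$\mathbb P(Y\ge0,\ G)=(1+O(\varepsilon_{L'}))\,\theta\,\mathbb P(Y\ge0\text{ off }I_{L'},\ G).$$
Conditionally on either of these two barrier events, $Y_a$ and $Y_b$ are nonnegative. By Lemma 1(b), their conditional means are at most $L+\sqrt{3L}$. So $G$ has conditional probability $1-O_L(1/\log L')$ in both cases. Hence $p=(1+O_L(1/\log L'))\,\theta p'$. ∎

### Step 2. The Laplace functionals converge

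Consider a sequence with profiles $(\mathcal R,\hat{\mathcal R})$. Choose $L$ and $L'$ outside the countable set of limiting values $h_j$, $\hat t_j$. Then the first $a$ levels, and the subtree of a level-$b$ vertex, are eventually fixed finite trees with converging variances. Also $\mu\to0$. Couple the models so that $V(u)$ converges almost surely for each $|u|=a$.

For $|v|=b$, let $\omega_v$ be the part of $\mathcal E$ that comes from the subtree of $v$. We use two marking rules, with functions in $C_c^+(\mathbb R)$ supported in $[-K,K]$:

- **Rule 1:** mark $v$ with probability $1-e^{-\omega_v(f)}$.
- **Rule 2:** mark $v$ with probability $(1-e^{-\omega_v(f_1)})(1-e^{-\omega_v(f_2)})$.

Let $\psi_n(z)$ be the probability of a mark given $V(v)=z$. For either rule, $\psi_n$ converges pointwise to some $\psi$. By Gaussian tails, $\psi_n(z)\le C_{K,L}e^{-2z^+}$. We have
$$\Lambda_n=\sum_{|u|=a}\int p\,n_{ab}(V(u),z)\;\frac{q(V(u),z)}p\;\psi_n(z)\,dz.\tag{4.1}$$
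By (3.1), $p\,n_{ab}(x,z)$ is at most $\sqrt3\,e^{z-x}$ and converges locally uniformly to $e^{z-x}$. By Lemma 3, $q(x,z)/p\le C_L(1+x^+)(1+z^+)$.

We claim that $q(V(u),z)/p$ converges almost surely, for almost every $z$. Fix $L'$. The quantities $p'$ and $q'$ involve a fixed number of levels near each end of the bridge. The two ends converge to independent Brownian motions. So both probabilities converge, unless some limiting coordinate is deterministic and equal to its barrier.

For $p'$ this does not happen. Indeed, $t_j\to0$ forces $g_j\to h_j/2>0$, and $T-t_j\ge1$ for $j<k$. The limit of $p'$ is positive.

For $q'(x,z)$ it happens for only finitely many $x$ and finitely many $z$. If $\lim t_a>0$, the limit of $V(u)$ has a density and avoids these $x$. If $t_a\to0$, the limit of $V(u)$ is $g_a$. A deterministic limiting coordinate at a level $j>a$ on the root side then equals $h_j/2$, which exceeds $w_j$ because $h_j\ge L$.

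Thus $q'(V(u),z)/p'$ has a finite limit. Letting $L'\to\infty$ along a sequence in Lemma 7 proves the claim.

By dominated convergence, $\Lambda_n$ converges almost surely to some $\Lambda_\infty$. The same bounds show that $(\Lambda_n)$ is bounded in $L^2$.

Under Rule 1, $\mathbb Ee^{-\mathcal E_n(f)}$ is the probability that no vertex is marked. Lemmas 5 and 6 give
$$\limsup_n\big|\mathbb Ee^{-\mathcal E_n(f)}-\mathbb Ee^{-\Lambda_\infty}\big|\le C_K\varepsilon_L\log^2L.\tag{4.2}$$
Since $L$ can be arbitrarily large, $\mathbb Ee^{-\mathcal E_n(f)}$ converges. Two sequences with the same profiles can be interleaved, so the limit depends only on the profiles. Call it $\Phi_{\mathcal R,\hat{\mathcal R}}(f)$. By (3.5), $\mathcal E_n$ converges to a point process $\mathcal E_\infty$ with this Laplace functional.

### Step 3. A lower bound, and tightness

Condition on $\{Y\ge0\}$ and apply Lemmas 2(a) and 1(b). They give a number $z_0=z_0(L)$, which can be taken to be $0$ if $b=k$, such that
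$$\mathbb P(Y\ge w\text{ on }I_L,\ Y_b\le z_0)\ge p/2.$$
By monotonicity in the endpoint, $\mathbb P^{0,0}_{b,z}(Y\ge w\text{ on }I_L)\ge p/2$ for all $z\ge z_0$. Formula (3.1), Fatou's lemma and the $L^2$ bound now give
$$\mathbb E\Lambda_\infty=\lim_n\mathbb E\Lambda_n\ge\frac12\int_{z_0}^\infty e^z\psi(z)\,dz.$$
When this integral is positive, the first bound in (3.8) yields
$$\liminf_n\mathbb P(\text{some vertex is marked})>0.\tag{4.3}$$

The integral is positive in the following two cases.

- If $\hat{\mathcal R}$ is empty, then $b=k$. Under Rule 1, $\psi(z)=1-e^{-f(-z)}$. So (4.3) holds whenever $f$ is not identically zero on $(-\infty,0)$.
- If $\hat{\mathcal R}$ is nonempty, take $L$ so large that $b<k$. Two sibling leaves have independent last increments of variance at least $1$. So $\psi>0$ everywhere, and (4.3) holds under both rules for all nonzero functions.

In either case there are $x_0$ and $\eta>0$ such that $F_n(x):=\mathbb P(M_n\le x)$ satisfies $F_n(x_0)\le1-\eta$ for large $n$. By (3.4), $F_n(x_1)\ge1-\eta/2$ for some fixed $x_1>x_0$.

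The maximum is a convex function of a Gaussian vector. Since marginals of log-concave functions are log-concave (Prékopa's theorem), $\log F_n$ is concave. Its slope to the left of $x_0$ is therefore bounded below by a positive constant. So $F_n$ decays exponentially at $-\infty$, uniformly for large $n$.

Together with (3.4), this shows that $M_n$ is tight along every sequence with profiles. Hence it is tight along every sequence. It also follows that $\mathcal E_\infty\ne0$ almost surely.

### Step 4. Identifying the limit

Suppose first that both profiles are finite. Join them by a single level of degree $D$, with variance chosen so that $t_k=h_k$. Replace each $t_j$ by $(1-1/D)t_j+h_j/D$, so that all variances are positive. As $D\to\infty$, these models have the given profiles.

For large $L$ we then have $b=a+1$ and $q\equiv1$. Moreover, $p$ tends to the product of the denominators of $Z_r$ and $\Psi_r$, where $r$ exceeds both lengths. By (4.1), $\Lambda_\infty=Z_r\Psi_r(f)$. By (4.2),
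$$\Phi_{\mathcal R,\hat{\mathcal R}}(f)=\mathbb Ee^{-Z_r\Psi_r(f)}.$$

For general profiles, fix $f$, truncate both profiles at $r$, and use the same construction. Choose $D=D(r)$ so large that the middle degree and variance exceed $r$, and that the Laplace functional at $f$ is within $1/r$ of $\mathbb Ee^{-Z_r\Psi_r(f)}$. As $r\to\infty$, these models have profiles $(\mathcal R,\hat{\mathcal R})$. So every pair of profiles occurs, and Step 2 gives
$$\Phi_{\mathcal R,\hat{\mathcal R}}(f)=\lim_{r\to\infty}\mathbb Ee^{-Z_r\Psi_r(f)}.\tag{4.4}$$

Write $f_y=f(\cdot-y)$. By definition, $\Psi_r(f_y)=e^{-y}\Psi_r(f)$. By (3.4), $\Phi_{\mathcal R,\hat{\mathcal R}}(f_y)\to1$ as $y\to\infty$.

Take $\hat{\mathcal R}$ empty in (4.4). The Laplace transforms of $Z_r$ then converge on $(0,\infty)$ to a function that tends to $1$ at $0$. So $Z_r$ converges in law to a finite $Z$.

Take $\mathcal R$ empty instead. Then $\Psi_r(f)$ converges to some $\Psi(f)\in[0,\infty]$, and
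$$\Psi(f_y)=e^{-y}\Psi(f).\tag{4.5}$$
Taking $y$ large shows that $\Psi(f)<\infty$. Taking $y$ very negative and using (4.3) shows that $\Psi(f)>0$ for $f\ne0$.

Now (4.4) gives $\Phi_{\mathcal R,\hat{\mathcal R}}(f)=\mathbb Ee^{-Z\Psi(f)}$ in general. Consequently $\mathbb P(Z=0)\le\mathbb P(\mathcal E_\infty=0)=0$.

Let $C_*=\sup\{\Psi(f):\operatorname{supp}f\subset(0,\infty)\}$. Monotone convergence and (4.5) give
$$\mathbb P\big(\mathcal E_\infty((x,\infty))=0\big)=\mathbb E\exp(-C_*Ze^{-x}).$$
By (3.4), this is the limit of $\mathbb P(M_n\le x)$. Tightness forces $0<C_*<\infty$.

Finally, consider the point process with Laplace functional $e^{-\Psi}$. By (4.5), it has the law of the sum of two independent copies shifted by $y$ and $y'$, whenever $e^y+e^{y'}=1$. The point processes with this property are exactly the decorated Poisson processes of intensity $e^{-x}dx$ (see [12]). By (4.5) again, shifting this process by $\log Z$ gives $\mathcal E_\infty$. This proves Theorem B. ∎

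### Step 5. The Poisson criterion

Two uniform leaves have a common ancestor at level $j$ with probability $e^{-h_j/2}$. So condition 1 of Theorem A says exactly that every subsequential root profile has only zero variances. Condition 2 says that every subsequential leaf profile is empty. If both hold, then $Z=1$ and $\Psi=\Psi_0$ along every subsequence with profiles. Hence $\mathcal E_n$ converges to $\mathrm{PPP}(e^{-x}dx)$.

For the converse, pass to a subsequence with profiles along which one of the conditions fails. Take nonzero $f_1,f_2\in C_c^+(\mathbb R)$ with disjoint supports. Each $\Psi_r$ is subadditive, hence so is $\Psi$. Two decreasing functions of $Z$ are positively correlated. Therefore
$$\mathbb Ee^{-Z\Psi(f_1+f_2)}\ \ge\ \mathbb Ee^{-Z\Psi(f_1)-Z\Psi(f_2)}\ \ge\ \mathbb Ee^{-Z\Psi(f_1)}\,\mathbb Ee^{-Z\Psi(f_2)}.\tag{4.6}$$
For a Poisson process the two ends are equal. We show that one of the inequalities is strict.

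*Suppose $\mathcal R$ has some $\sigma_j^2>0$.* For $r\ge j$ write $Z_r=\sum_{|u|=j}e^{\xi_u}A_r(u)$. Here the $\xi_u$ are the edge variables at level $j$, and the nonnegative vector $A_r$ is independent of them. The vectors $A_r$ are tight because the $Z_r$ are. So $Z$ has a representation of the same form. Since $Z>0$, it is not constant, and the second inequality in (4.6) is strict.

*Suppose $\hat{\mathcal R}$ is nonempty.* Compute $\Psi$ from a sequence of models with profiles $(\emptyset,\hat{\mathcal R})$. There, $\mathcal E_n$ is a sum of $d_1\to\infty$ independent copies of a process $\omega$. Hence $d_1\mathbb E[1-e^{-\omega(f)}]\to\Psi(f)$, and so
$$\Psi(f_1)+\Psi(f_2)-\Psi(f_1+f_2)=\lim_n d_1\,\mathbb E\big[(1-e^{-\omega(f_1)})(1-e^{-\omega(f_2)})\big].$$
Give each atom $x$ color $i$ with probability $1-e^{-f_i(x)}$, independently for all atoms and for $i=1,2$. The expression under the limit is the expected number of level-one subtrees that contain both colors. It is at least the probability that some level-$b$ subtree contains both colors. This is the probability in (4.3) under Rule 2, so the limit is positive. The first inequality in (4.6) is therefore strict.

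This proves Theorem A. ∎

## 5. Proof of Theorem C

Let $\xi$ be a sum of $d$ i.i.d. finite point processes with total masses $N_1,\dots,N_d$, and let $\Lambda=\mathbb E\xi(\mathbb R)$. For any finite measure $\nu$,
$$d_{TV}(\xi,\mathrm{PPP}(\nu))\le2\sum_u\mathbb E[N_u\mathbf 1_{\{N_u\ge2\}}]+\frac{\Lambda^2}d+\|\mathbb E\xi-\nu\|,\tag{5.1}$$
where $\|\cdot\|$ is the total variation norm. To see this, first delete the summands that have two or more atoms. Next, couple each resulting summand with a Poisson process of the same mean; this costs at most the square of its mean mass (Le Cam's bound). Finally use $d_{TV}(\mathrm{PPP}(\nu),\mathrm{PPP}(\nu'))\le\|\nu-\nu'\|$.

### Part (a)

We may assume that $L$ is large. Then $a=0$ and $b=k$. Mark the leaves with $V\le K$, and let $\xi$ be the part of $\mathcal E$ that comes from good marked leaves. By Lemma 5, $\xi$ equals the restriction of $\mathcal E$ to $[-K,\infty)$ with probability at least $1-C_K\varepsilon_L$.

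By (3.2), the intensity of $\xi$ at $-z$, for $z\le K$, is
$$e^{z}\,e^{-(z+m)^2/(2T)}\;\mathbb P(Y_j+zt_j/T\ge w_j,\ 0<j<k)\big/p.$$
For $|z|\le\log L$, both the probability and $p$ lie between $\mathbb P(H_+)$ and $\mathbb P(H_-)$, with $\kappa=5$. By Lemma 2(a), their ratio is $1+O(\varepsilon_L)$. For $z<-\log L$ the ratio is at most $1$, and this range has mass at most $1/L$. Removing the Gaussian factor costs at most $C_K(\log T)^2/T\le C_K\varepsilon_L$.

Thus $\|\mathbb E\xi-e^{-x}\mathbf 1_{\{x\ge-K\}}dx\|\le C_K\varepsilon_L$. Now apply (5.1), using (3.7) and $d_1\ge e^{L/2}$. ∎

### Part (b)

We may assume that $s$ is large. Here $g\equiv0$, $T=sk$ and $e^m=\sqrt{2\pi s}\,k^{3/2}$. We work with $U(u)=s|u|-X_u$, for which (3.1) holds with $\mu=0$. The atoms of $\mathcal E$ are the values of $m-U$ at the leaves.

We use the standard logarithmic barrier (compare [4]):
$$\ell_j=\frac32\log\frac{k+1}{k+1-j},\qquad\eta:=m-\ell_k=\frac12\log s+O(1).$$
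It satisfies
$$\sum_{j=1}^ke^{\ell_j}j^{-3/2}=\sum_{j=1}^k\Big(\frac1j+\frac1{k+1-j}\Big)^{3/2}\le C.\tag{5.2}$$

**Ballot estimates.** Let $F_n(x,y)$ be the probability that a Brownian bridge from $x$ to $y$ on $[0,n]$ is nonnegative at times $1,\dots,n-1$. Then $F_n(0,0)=1/n$. Lemma 1(d), with $L=1$ and $\lambda=\tau/\log2$, gives
$$nF_n(x,y)=1+O(\tau)\qquad(0\le x,y\le\tau\le1).\tag{5.3}$$
Lemma 1(c) then gives $nF_n(x,y)\le C(1+x^+)(1+y^+)$ for all $x,y$.

The quantity $F_k(0,\tau)$ is the probability that the centered bridge is at least $-\tau j/k$ at each time $j$. Differentiate in $\tau$ and use the Markov property at the active constraint:
$$\partial_\tau F_k(0,\tau)=\sum_{j=1}^{k-1}\frac jk\,\varphi_{j(k-j)/k}\Big(\frac{\tau j}k\Big)F_j(0,0)\,F_{k-j}(0,\tau).$$
By (5.3) and the substitution $i=k-j$, this equals $(2\gamma_k/k)(1+O(\tau))$. Hence, uniformly in $k$,
$$kF_k(0,\tau)=1+2\gamma_k\tau+O(\tau^2)\qquad(0\le\tau\le1).\tag{5.4}$$

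Let $R_{ij}(x,y)$ be the probability that a bridge from $(si,\ell_i+x)$ to $(sj,\ell_j+y)$ is at least $\ell_r$ at time $sr$, for all $i<r<j$.

The sequence $\ell$ is increasing and convex, and $\ell_j-\ell_i\le\frac32\log(1+j-i)$. So its chord on $[i,j]$ exceeds $\ell_r$ by a nonnegative amount that is at most
$$\min\Big(\ell_j-\ell_r,\ \frac{r-i}{j-i}(\ell_j-\ell_i)\Big)\le\frac32\log\big(1+\min(r-i,j-r)\big).$$
Lemma 1(d), with $L=s$ and $\lambda=3/2$, therefore gives
$$R_{ij}(x,y)=(1+O(s^{-1/2}))\,F_{j-i}\big(x/\sqrt s,\,y/\sqrt s\big)\qquad(x,y\ge0).\tag{5.5}$$
In particular, for all real $x,y$,
$$R_{ij}(x,y)\le C(1+x^+)(1+y^+/\sqrt s)/(j-i).$$

**Crossings.** The expected number of vertices whose path first goes below $\ell$ at level $j$ is at most
$$\int_{-\infty}^0e^{\ell_j+y}(sj)^{-1/2}R_{0j}(0,y)\,dy\le Cs^{-1/2}e^{\ell_j}j^{-3/2}.$$
Retain the leaves with $U\le m+K$ whose whole path stays above $\ell$. Let $\xi$ be the corresponding part of $\mathcal E$. By (5.2), $\xi$ equals the restriction of $\mathcal E$ to $[-K,\infty)$ with probability $1-O(s^{-1/2})$.

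**Pairs.** Consider a vertex at level $j<k$ with $U=\ell_j+y$, where $y\ge0$. The expected number of retained leaves below it is at most
$$\int_{\ell_k}^{m+K}\frac{e^{z-\ell_j-y}}{\sqrt{s(k-j)}}\,R_{jk}(y,z-\ell_k)\,dz\le C_K(1+y)e^{-y}.$$
Here we used $e^{m-\ell_j}\le C\sqrt s\,(k-j)^{3/2}$ and $\eta+K\le\sqrt s$. Taking $j=y=0$ gives $\Lambda\le C_K$.

The expected number of ordered pairs of distinct retained leaves whose last common ancestor is at level $j\ge1$ is therefore at most
$$C_K\int_0^\infty\frac{e^{\ell_j+y}}{\sqrt{sj}}\,R_{0j}(0,y)\,(1+y)^2e^{-2y}\,dy\le C_Ks^{-1/2}e^{\ell_j}j^{-3/2}.$$
Decompose $\xi$ over the $d=e^{s/2}$ children of the root. By (5.2), the first two terms in (5.1) are $O_K(s^{-1/2})$.

**Intensity.** The process $\xi$ lives on $[-K,\eta]$. Its intensity there is
$$e^{m-x}\varphi_T(m-x)\,R_{0k}(0,\eta-x)=e^{-x}\,e^{-(m-x)^2/(2T)}\,kR_{0k}(0,\eta-x).$$
The Gaussian factor is $1+O_K(s^{-1/2})$. Apply (5.5), and then (5.4) with $\tau=(\eta-x)/\sqrt s$. The intensity becomes
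$$e^{-x}\Big(1+\gamma_k\frac{\log s}{\sqrt s}+O_K\Big(\frac{1+|x|}{\sqrt s}\Big)\Big).$$
The target measure gives mass $O(e^{-\eta})=O(s^{-1/2})$ to $(\eta,\infty)$. So the last term in (5.1) is also $O_K(s^{-1/2})$, which proves (b). ∎
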